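\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Ut}{\mathrm{U}(2)}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Demerit Factors and Equidistribution of Golay Pairs]{Demerit Factors and Equidistribution of All Known Binary and Quaternary Golay Pairs}
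\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Golay complementary pairs are the unimodular sequence pairs that meet the Pursley--Sarwate bound on combined autocorrelation and crosscorrelation.
Katz and Moore asked whether the autocorrelation and crosscorrelation demerit factors of long Golay pairs must tend to $1/3$ and $2/3$.
We prove that they do for all pairs assembled from building blocks of bounded size, whatever the order of assembly.
This class contains all the standard sequences of Golay, Davis, and Jedwab, and all known binary and quaternary Golay pairs.
In fact we determine the whole limiting distribution: the normalized values of the pair on the unit circle become uniformly distributed on the unit sphere of $\C^2$.
Thus the laws conjectured by Saffari and Montgomery for the Rudin--Shapiro polynomials, and proved by Rodgers, hold for all these sequences.
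It also follows that their peak-to-mean envelope power ratio tends to $2$.
\end{abstract}
\maketitle

\section{Introduction}
We identify a sequence $f=(f_0,\ldots,f_{n-1})$ of length $n$ with the polynomial $f(z)=\sum_j f_jz^j$.
It is {\it unimodular} if every $|f_j|=1$, {\it binary} if every $f_j\in\{\pm1\}$, and {\it quaternary} if every $f_j$ is a fourth root of unity.
The {\it aperiodic crosscorrelation} of $f$ with $g$ at shift $s$ is $C_{f,g}(s)=\sum_j f_{j+s}\overline{g_j}$, where terms outside the range are zero.
Write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$.
For unimodular $f$ and $g$ of length $n$, the {\it autocorrelation} and {\it crosscorrelation demerit factors} are
\begin{equation}\label{demerit}
\begin{aligned}
\ADF(f)&=\frac1{n^2}\sum_{s\ne0}|C_{f,f}(s)|^2=-1+\frac1{n^2}\int_0^1|f(e(t))|^4\,dt,\\
\CDF(f,g)&=\frac1{n^2}\sum_{s}|C_{f,g}(s)|^2=\frac1{n^2}\int_0^1|f(e(t))g(e(t))|^2\,dt,
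\end{aligned}
\end{equation}
and the {\it merit factor} of $f$ is $1/\ADF(f)$.
We call $(f,g)$ a {\it Golay pair} if $C_{f,f}(s)+C_{g,g}(s)=0$ for all $s\ne0$, that is, if $|f|^2+|g|^2$ is constant on the unit circle.

Pursley and Sarwate \cite{PS} proved that $\sqrt{\ADF(f)\ADF(g)}+\CDF(f,g)\ge1$ for binary sequences.
Katz and Moore \cite{KM} showed that, among unimodular pairs of length greater than $1$, equality characterizes Golay pairs.
So a Golay pair divides a total of $1$ between $\ADF(f)=\ADF(g)$ and $\CDF(f,g)$, and one wants to know which divisions occur.
Littlewood \cite{Littlewood} found that $\ADF\to1/3$ for the Rudin--Shapiro sequences, and this was extended to related recursions in \cite{HJJ,BM}.
Katz and Moore obtained the limits $1/3$ and $2/3$ for an iterated concatenation and, with a restriction on the symmetries applied between steps, for an iterated interleaving.
They asked whether every family of binary, or of unimodular, Golay pairs has these limits \cite[Section 8]{KM}.
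Much more is known for the Rudin--Shapiro polynomials themselves: Rodgers \cite{Rodgers} proved the conjectures of Saffari and Montgomery that their normalized values become uniformly distributed in the unit disc.

These results reach a vanishing proportion of the known Golay sequences.
The {\it standard} Golay sequences of length $2^m$ \cite{Golay,DJ} are given by
\begin{equation}\label{standard}
f_{x_1+2x_2+\cdots+2^{m-1}x_m}=w_0\prod_{k=1}^m w_k^{x_k}\prod_{k=1}^{m-1}(-1)^{x_{\pi(k)}x_{\pi(k+1)}}\qquad(x_k\in\{0,1\}),
\end{equation}
where the $w_k$ are unimodular and $\pi$ is any of the $m!$ permutations.
Such an $f$ is an entry of a product of $m$ matrices, with $\pi$ telling us which power of $z$ appears in which factor.
The recursions above always attach the largest or smallest power at an end of the product, so they reach only exponentially many permutations.
The transfer operator in \cite{Rodgers} likewise needs the powers in order.
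The present paper removes all restrictions on the order, and allows arbitrary building blocks of bounded size.

Let $z_1,\ldots,z_d$ be variables, and give each $z_j$ an integer {\it radix} $q_j\ge2$.
We write $\one$ for an identity matrix.
\begin{definition}\label{chain}
A {\it seed} is a $2\times2$ matrix $S$ of polynomials in some (possibly none) of the variables, with two properties.
First, each entry is a combination, with unimodular coefficients, of all the monomials $\prod z_j^{x_j}$ in these variables with $0\le x_j<q_j$.
Second, $SS^*=2q\one$ when the variables are unimodular, where the {\it size} $q$ is the product of their radices.

A {\it connector} of {\it size} $q_j$ is a $2\times2$ matrix $B=\sum_{0\le x<q_j}B_xz_j^x$ in which each $B_x$ has exactly one nonzero entry, that entry is unimodular, and $BB^*=(q_j/2)\one$ when $|z_j|=1$.

A {\it $Q$-chain} is a product $Y=F_0F_1\cdots F_{2m}$ of factors of size at most $Q$, with seeds in the even positions and connectors in the odd positions, such that each variable belongs to exactly one factor.
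Its {\it projection} is obtained by putting $z_j=z^{N_j}$, where $N_j=q_1\cdots q_{j-1}$.
The first row of the projection is a unimodular Golay pair of length $n=q_1\cdots q_d$, and pairs obtained in this way are called {\it $Q$-composite}.
\end{definition}
The assignment of variables to factors is arbitrary.
For instance, the sequences \eqref{standard} come from $2$-chains.
Wang \cite{Wang}, extending work of Turyn \cite{Turyn} and of Fiedler, Jedwab, and Parker \cite{FJP}, gives one construction that accounts for all known binary and quaternary Golay pairs, starting from pairs of length at most $26$.
(For binary pairs of length less than $100$, the known list is complete \cite{BF}.)
We check in Section \ref{constructions} that all of these pairs are $26$-composite.

\begin{theorem}\label{first}
Fix $Q$. As $n\to\infty$, uniformly over all $Q$-composite pairs $(f,g)$ of length $n$,
\[
\ADF(f)=\ADF(g)\to1/3\qquad\text{and}\qquad\CDF(f,g)\to2/3.
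\]
\end{theorem}
So both questions of Katz and Moore have a positive answer for every known binary or quaternary family, and no choice of permutation or phases in \eqref{standard} changes the asymptotic merit factor $3$.
Theorem \ref{first} is a consequence of our main result.
\begin{theorem}\label{main}
Fix $Q$ and a continuous function $\psi$ on $\T\times\Ut$.
As $n\to\infty$, uniformly over all projections $Y(z)$ of $Q$-chains of length $n$,
\[
\int_0^1\psi\left(t,\frac{Y(e(t))}{\sqrt{2n}}\right)dt\to\int_{\T}\int_{\Ut}\psi(t,X)\,dX\,dt,
\]
where $dX$ is Haar probability measure.
\end{theorem}
\begin{corollary}\label{consequences}
Fix $Q$. The following hold as $n\to\infty$, uniformly over all $Q$-composite pairs $(f,g)$ of length $n$.
\begin{enumerate}[(i).]
\item For $z$ uniform on any fixed arc of the unit circle, the distribution of $f(z)/\sqrt{2n}$ tends to the uniform distribution on the unit disc.
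\item For each $p>0$, we have $(2n)^{-p/2}\int_0^1|f(e(t))|^p\,dt\to2/(p+2)$.
\item $\max_{|z|=1}|f(z)|^2/n\to2$ and $\min_{|z|=1}|f(z)|^2/n\to0$.
\item $\max_{s\ne0}|C_{f,f}(s)|=o(n)$ and $\max_s|C_{f,g}(s)|=o(n)$.
\end{enumerate}
\end{corollary}
The maximum in (iii) is the peak-to-mean envelope power ratio of $f$.
Wang, Parker, Gong, and Wu \cite{WPGW} showed that it equals $2$ for standard binary sequences of length $2^m$ with $m$ odd, and asked whether standard binary sequences can asymptotically keep it below $2-\varepsilon$.
Part (iii) shows that they cannot.

Two limitations should be stated.
Golay pairs have not been classified, and we do not settle the questions of \cite{KM} for hypothetical families that are not $Q$-composite for any fixed $Q$.
Also, our proof uses compactness and gives no rate of convergence.

As in \cite{Rodgers}, we show that the average of each nontrivial irreducible representation tends to zero.
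For independent factors this would follow from the classical argument for random walks on compact groups \cite{KI}.
Here a change in one digit of $t$ disturbs many factors, scattered through the product, and the disturbances might cancel.
We use Ramsey's theorem to find many groups of digits whose factors are arranged in monotone sweeps, which turns the average into a product of operators.
We then show that most of these operators are strict contractions, using the fact that the coefficients of a chain all have the same size.
The use of Ramsey theory is inspired by lower bounds for oblivious branching programs \cite{AM,AFSSV}.

Section \ref{prelim} sets up notation, and Section \ref{constructions} shows that the known constructions give composite pairs.
Section \ref{digits} isolates single terms of connectors by averaging translates.
Section \ref{local} proves the contraction estimate, and Section \ref{global} applies it along sweeps.
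Section \ref{proofs} deduces the results above, and Section \ref{open} discusses what remains open.

\section{Preliminaries}\label{prelim}
We write $\|\cdot\|$ for the operator norm of a matrix and the Euclidean norm of a vector.
The space $M_2$ of complex $2\times2$ matrices has the inner product $\langle X,X'\rangle=\frac12\tr(XX'^*)$.
The resulting norm on $M_2$ and its tensor powers is written $\|\cdot\|_2$, so that unitary matrices are unit vectors.
The matrix units are $E_{ab}$.

Consider a $Q$-chain $F_0\cdots F_{2m}$, and put $N_{d+1}=n$.
Let $p(j)$ be the position of the factor that contains $z_j$; we refer to $z_j$ simply as the variable $j$.
A factor has at most $\log_2Q$ variables, so $d\le(2m+1)\log_2Q$, and $m\to\infty$ when $n\to\infty$.
Each row and column of a connector of size $q$ contains $q/2$ terms, so $q$ is even.

For $t\in\R$, let $U_p(t)\in\Ut$ be the value of $F_p$ at $z_j=e(N_jt)$, divided by $\sqrt{2q}$ for a seed and by $\sqrt{q/2}$ for a connector of size $q$.
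For an interval $I$ of positions, $U_I(t)$ is the ordered product of the $U_p(t)$ with $p\in I$.
The full product is $U(t)=Y(e(t))/\sqrt{2n}$.

\begin{lemma}\label{flat}
Let $I$ be an interval of positions.
\begin{enumerate}[(i).]
\item $U_I(t)=\sum_x Z_x\,e(t\sum_jx_jN_j)$, where $x$ runs over the strings of digits $0\le x_j<q_j$ indexed by the variables in $I$. The frequencies are distinct, and all the $Z_x$ have the same norm $\|Z_x\|_2$. Moreover, $Y$ is a seed of size $n$.
\item $\det U_I(t)$ is a constant multiple of $e(kt)$ for some $k\in\Z$. For the full product, $k=n-1$.
\item If each variable $j$ in $I$ is multiplied by $e(\tau_j)$, then $U_I$ changes by $O(\sum_j\dist(\tau_j,\Z))$, with a constant that depends only on $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to normalization, $Z_x$ is a product of one coefficient from each factor.
If $S$ has unimodular entries, then $E_{ab}SE_{a'b'}$ is a unimodular multiple of $E_{ab'}$.
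Hence the nonzero entries of the product are unimodular, and their number is $1$, $2$, or $4$ according as $I$ has a seed at neither end, one end, or both ends.
This proves (i).
A polynomial of constant modulus on the circle is a monomial, and the value of $k$ for $U$ follows by comparing frequencies in $\overline{U_{11}}=U_{22}/\det U$.
Part (iii) holds because the factors are unitary and have bounded degrees and coefficients.
\end{proof}

We use some standard facts about $\Ut$.
Its irreducible representations are the twists of symmetric powers by powers of the determinant.
We take them in orthonormal bases for which $\rho(X^T)=\rho(X)^T$.
The quotient of $\Ut$ by its center is $\SO$, which is simple and whose continuous automorphisms are inner.
A proper closed subgroup of $\SO$ is either finite or conjugate to a subgroup of the image of the diagonal and antidiagonal matrices.

\section{Constructions of Golay Pairs}\label{constructions}
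Let $f^\ddag$ be the conjugate reverse of a sequence or array $f$, and let $H=\mat{1}{1}{1}{-1}$.
The matrix form of the constructions below is well known; see, for example, \cite{BS}.
As in the proof of Lemma \ref{flat}(ii), every seed has the form $\mat{f}{g}{-wg^\ddag}{wf^\ddag}$ with $|w|=1$.
Conversely, every unimodular Golay pair $(f,g)$ gives such a seed.

\begin{lemma}\label{equiv}
The set of first rows $(f,g)$ of $Q$-chains is closed under swapping $f$ and $g$, multiplying either by a unimodular scalar, replacing $z_j$ with $wz_j$ where $|w|=1$, reversing the coefficients in one variable, and replacing $g$ with $g^\ddag$.
For such a row, $\mat{f}{-g^\ddag}{g}{f^\ddag}$ is a $Q$-chain.
\end{lemma}
\begin{proof}
The first two operations can be absorbed into the last seed, and the next two affect only the factor that contains the variable.
The transpose of a $Q$-chain is a $Q$-chain, and its first row is $(f,-wg^\ddag)$.
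Rescaling its second column gives both remaining claims.
\end{proof}

\begin{proposition}\label{known}
Let $Q\ge2$.
\begin{enumerate}[(i).]
\item Unimodular Golay pairs of length at most $Q$ are $Q$-composite, and each sequence \eqref{standard} is the first member of a $2$-composite pair.
\item Golay's concatenation and interleaving constructions \cite{Golay} take $Q$-composite pairs to $Q$-composite pairs.
\item Turyn's construction \cite{Turyn}, applied to a $Q$-composite pair and a binary Golay pair of length at most $Q$, gives a $Q$-composite pair.
\item The constructions of \cite{FJP} and \cite{Wang}, with input pairs of length at most $Q$, give $Q$-composite pairs.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), use a chain with one factor, and the chain
\[
w_0H\diag(1,w_{\pi(1)}z_{\pi(1)})H\cdots H\diag(1,w_{\pi(m)}z_{\pi(m)})H.
\]
If $(a,b)$ and $(c,d)$ are first rows of $Q$-chains in disjoint variables, and $B$ is a connector of size at most $Q$ in a new variable, then
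\begin{equation}\label{glue}
(a,b)\,B\,\mat{c}{-d^\ddag}{d}{c^\ddag}
\end{equation}
is the first row of a $Q$-chain.
Up to a sign, the constructions in (ii) are projections of \eqref{glue} with $B=\diag(1,z)$, for different numberings of the variables.

For (iii), let $S$ be a real seed whose first row is a binary pair $(c,d)$ of length $q\ge2$.
Golay's identity $c_xc_{q-1-x}+d_xd_{q-1-x}=0$ \cite{Golay} says that each coefficient of $S$ is a singular $\pm1$ matrix, so $B=HSH/4$ is a connector.
Turyn's pair is a projection of $\frac12(c,d)H\mat{a}{b}{-b^\ddag}{a^\ddag}=(1,1)B\mat{a}{b}{-b^\ddag}{a^\ddag}$.
The case $q=1$ is trivial.

A step of Wang's construction \cite[Theorem 2]{Wang} is \eqref{glue}, followed by conjugate reversal of the second member, with $B=\mat{\alpha}{\beta^\ddag}{\beta}{-\alpha^\ddag}$.
Here $\alpha,\beta$ are $(0,\pm1)$ sequences made from a binary Golay pair of length $q$, the supports of $\alpha,\beta,\alpha^\ddag,\beta^\ddag$ partition $\{0,\ldots,q-1\}$ \cite[Lemma 1]{Wang}, and $|\alpha|^2+|\beta|^2=q/2$.
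So $B$ is a connector.
The other steps are the operations of Lemma \ref{equiv} and projection with the variables in any order.
The construction of \cite{FJP} is the case $q=2$.
\end{proof}
In particular, Theorem \ref{first} applies to both recursions of \cite{KM} with any fixed unimodular starting pair, and needs no restriction on the conjugate reversals used between interleavings.

\section{Isolating Digits}\label{digits}
A {\it site} of a chain is an odd position $i$ with $3\le i\le2m-3$, and its {\it core} is the interval $[i-2,i+2]$.
Let $j_1,j_2,j_3$ be the variables of the connectors at $i-2$, $i$, and $i+2$.
For $u\in\R^3$, put
\[
\tau(u)=\tau_i(u)=\sum_{\nu=1}^3\frac{u_\nu}{N_{j_\nu+1}}.
\]
A {\it frame} at $i$ is a family $I_1,\ldots,I_s$ of disjoint intervals of positions such that $I_1$ contains the core.

Let $x=(x_1,x_2,x_3)$ with $0\le x_\nu<q_{j_\nu}$; there are at least eight such triples.
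Let $U_{I_1}^x(t)$ be the product $U_{I_1}(t)$ with the three connectors of the core replaced by their terms of degrees $x_1,x_2,x_3$.
Put
\[
\Psi(t)=\bigotimes_{k=1}^sU_{I_k}(t),\qquad\Psi^x(t)=U^x_{I_1}(t)\otimes\bigotimes_{k=2}^sU_{I_k}(t).
\]
We shall recover $\Psi^x$ from translates of $\Psi$.
For $r\ge1$, define subsets of $\T^3$ by
\[
\mathcal B_x=\prod_{\nu=1}^3\left[\frac{x_\nu}{q_{j_\nu}},\frac{x_\nu+1}{q_{j_\nu}}\right),\qquad
\Omega_r=\{y:\{q_{j_\nu}y_\nu\}\le1-Q^{-r}\text{ for all }\nu\},
\]
where the inner braces denote the fractional part.
The indicator of $\mathcal B_x$ is continuous on the compact set $\Omega_r$.
So there is a trigonometric polynomial
\[
\varphi_{r,x}(y)=\sum_{a\in\Z^3}\hat\varphi_{r,x}(a)e(a\cdot y)
\]
with values in $[0,1]$ that is within $2^{-r}$ of this indicator on $\Omega_r$.
We fix one such polynomial for each $r$, $x$, and triple of radices.
The sets $\Omega_r$ increase to $\T^3$, so $\varphi_{r,x}$ tends to the indicator of $\mathcal B_x$ at every point as $r\to\infty$.

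\begin{lemma}\label{interp}
For every frame and all $r$ and $x$,
\begin{equation}\label{error}
\mathcal E_{r,x}(t)=\Big\|\sum_{a\in\Z^3}\hat\varphi_{r,x}(a)\Psi(t+\tau(a))-\Psi^x(t)\Big\|_2
\end{equation}
satisfies $\int_0^1\mathcal E_{r,x}(t)^2\,dt\le2^{2-r}$.
\end{lemma}
\begin{proof}
Let $\xi=\sum_j\xi_jN_j$, where the digits $\xi_j\in\{0,\ldots,q_j-1\}$ are independent and uniform for the variables in the frame, and are zero for the others.
By Lemma \ref{flat}(i), the frequencies of $\Psi$ are the possible values of $\xi$, and the squared norm of each coefficient is the probability of that value.
Put $y=(\xi/N_{j_\nu+1})_{\nu}\in\T^3$.
Translation by $\tau(a)$ multiplies the coefficient at $\xi$ by $e(a\cdot y)$, and $\Psi^x$ consists of the terms with $y\in\mathcal B_x$.
By Parseval's identity, the integral is the mean square difference between $\varphi_{r,x}(y)$ and the indicator of $y\in\mathcal B_x$.
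Now
\[
1-\{q_{j_\nu}y_\nu\}=\frac{1+\sum_{j<j_\nu}(q_j-1-\xi_j)N_j}{N_{j_\nu}}.
\]
If this is less than $Q^{-r}$, then $j_\nu>r$ and $\xi_j=q_j-1$ for $j_\nu-r\le j<j_\nu$, which has probability at most $2^{-r}$.
The integral is therefore at most $4^{-r}+3\cdot2^{-r}$.
\end{proof}

\begin{definition}
Let $h$ be a positive integer. A point $t$ is {\it $h$-typical} for a frame at $i$ if
\begin{enumerate}[(T1)]
\item all entries of $U_{i-1}(t)$ and $U_{i+1}(t)$ have modulus at least $1/h$, and
\item $\mathcal E_{r,x}(t)\le2^{-r/4}$ for all $r\ge h$ and all $x$, both for the given frame and for the frame consisting of $I_1$ alone.
\end{enumerate}
\end{definition}
\begin{lemma}\label{typical}
The set of $t\in\T$ that are not $h$-typical for a given frame has measure at most $\eta(h)$, where $\eta$ depends only on $Q$ and $\eta(h)\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{interp} and Markov's inequality, (T2) fails on a set of measure at most $2Q^3\sum_{r\ge h}2^{2-r/2}$.
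An entry $P$ of a projected seed has unimodular leading coefficient and at most $Q$ terms.
So $\int_0^1\log|P(e(t))|\,dt\ge0$ by Jensen's formula, and $|P|\le Q$ on the circle.
For $0<\delta<1$, the set where $|P|<\delta$ thus has measure at most $\log Q/\log(Q/\delta)$.
Take $\delta=\sqrt{2Q}/h$ for large $h$ to handle (T1).
\end{proof}

\section{A Contraction at One Site}\label{local}
In this section and the next, $\rho$ is a fixed irreducible representation of $\Ut$ of dimension $\Delta\ge2$, and implied constants depend only on $Q$ and $\rho$.

For a site $i$, let $D_r(i)$ be the set of variables $j$ with $|j-j_\nu|\le r$ for some $\nu$.
Thus $|D_r(i)|\le6r+3$.
When $j_\nu+R\le d$ for all $\nu$, put
\[
A_R(i)=\{u\in[-R,R]^3:u_\nu N_{j_\nu+R+1}/N_{j_\nu+1}\in\Z\text{ for all }\nu\}.
\]
This set contains $0$ and has at most $(2RQ^R+1)^3$ elements.
For $u\in A_R(i)$, the number $u_\nu N_j/N_{j_\nu+1}$ is an integer if $j>j_\nu+R$, and has modulus at most $R2^{j-j_\nu-1}$ if $j\le j_\nu$.
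Hence
\begin{equation}\label{tail}
\sum_{j\notin D_r(i)}\dist(N_j\tau_i(u),\Z)\le3R2^{-r}\qquad(u\in A_R(i),\ r\ge R).
\end{equation}

Given positive integers $L_0\le L_1\le\cdots$, we call a frame at $i$ {\it $R$-admissible} if
\begin{enumerate}[({A}1)]
\item for each $\nu$, we have $j_\nu+R\le d$, and there is an even radix $q_j$ with $j_\nu<j\le j_\nu+L_0$; and
\item for $0\le r\le R$, each $j\in D_r(i)$ with $p(j)\in I_1$ has $|p(j)-i|\le L_r$.
\end{enumerate}
We {\it orient} a frame by marking each interval as direct or reversed, with $I_1$ direct.
For a given $t$, let $\Phi_k(u)$ be $U_{I_k}(t+\tau(u))$ if $I_k$ is direct, and its transpose if $I_k$ is reversed.

\begin{proposition}\label{contraction}
Given $Q$, $\rho$, $(L_r)_{r\ge0}$, and $h$, there are a positive integer $R$ and a number $c\in(0,1)$ with the following property.
For every oriented $R$-admissible frame in a $Q$-chain, every $h$-typical $t$, and every $\xi\in\Z$,
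\begin{equation}\label{average}
\Big\|\frac1{|A_R(i)|}\sum_{u\in A_R(i)}e(\xi\tau(u))\bigotimes_{k=1}^s\rho(\Phi_k(u))\Big\|\le1-c.
\end{equation}
\end{proposition}
It is essential that $R$ and $c$ do not depend on the number or lengths of the intervals.
\begin{proof}
Suppose not.
For each $R$, choose a counterexample with $c=R^{-1}(2RQ^R+1)^{-3}$, and put
\[
\gamma_k^{(R)}(u)=\Phi_k(0)^{-1}\Phi_k(u),\qquad X_x^{(R)}=U_{I_1}(t)^{-1}U_{I_1}^x(t).
\]
If $M$ unit vectors have an average of norm greater than $1-c$, then their squared distances from that average sum to at most $2cM$.
So there is a unit vector $v^{(R)}$ with
\begin{equation}\label{invariant}
\Big\|e(\xi\tau(u))\bigotimes_k\rho(\gamma_k^{(R)}(u))\,v^{(R)}-v^{(R)}\Big\|\le3R^{-1/2}\qquad(u\in A_R(i)).
\end{equation}

{\it Step 1: passing to a limit.}
Number $I_2,I_3,\ldots$ so that, for each $r$, those containing a variable of $D_r(i)$ come first.
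Append factors $\gamma_k^{(R)}=\one$ so that there are at least $R$ factors.
By \eqref{tail} and Lemma \ref{flat}(iii),
\begin{equation}\label{tailtwo}
\sum_{k>6r+4}\|\gamma_k^{(R)}(u)-\one\|=O(r_02^{-r})\qquad(u\in A_{r_0}(i),\ r\ge r_0,\ R\ge r_0).
\end{equation}
Pass to a subsequence along which each radix $q_{j_\nu+r}$, with $r\ge0$, is eventually constant.
Each $A_r(i)$ is then eventually a fixed set $A_r$.
The union $A$ of these sets is a countable dense subgroup of $\R^3$, and $\Z^3\subseteq2A$ by (A1).
We may also assume that $\gamma_k^{(R)}(u)\to\gamma_k(u)$ for all $k$ and $u\in A$, and that $X_x^{(R)}\to X_x$.

Multiplying out the core shows that $X_x^{(R)}=\lambda_xVE_{ab}V'$, where $V$ and $V'$ are unitary and independent of $x$, and $|\lambda_x|\ge h^{-2}(2/Q)^{3/2}$ by (T1).
Here $a$ is the row of the chosen term of the first connector, and $b$ is the column of the chosen term of the third.
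All four pairs $(a,b)$ occur.
Therefore
\begin{equation}\label{span}
\text{the matrices $X_x$ have rank one and span $M_2$.}
\end{equation}
Condition (T2) for $I_1$ alone passes to the limit for each $r$, and gives
\begin{equation}\label{recover}
X_x=\lim_{r\to\infty}\sum_{a\in\Z^3}\hat\varphi_{r,x}(a)\gamma_1(a).
\end{equation}

{\it Step 2: for each $\alpha\in A$, the function $\kappa_\alpha(u)=\langle\gamma_1(u+\alpha),\gamma_1(u)\rangle$ on $A$ extends continuously to $\R^3$.}
Let $\alpha\in A_{r_0}$ and $r\ge r_0$.
In the example with index $R\ge r$, put $J=I_1\cap[i-L_r,i+L_r]$.
By (A2), no variable of $I_1\smallsetminus J$ is in $D_r(i)$.
So translation by $\tau(\alpha)$ changes the parts of $U_{I_1}$ to the left and right of $J$ by $O(r_02^{-r})$, at any base point.
These parts are unitary, and so, uniformly in $u$,
\[
\langle\gamma_1^{(R)}(u+\alpha),\gamma_1^{(R)}(u)\rangle=\langle U_J(t+\tau(u+\alpha)),U_J(t+\tau(u))\rangle+O(r_02^{-r}).
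\]
The function $u\mapsto U_J(t+\tau(u))$ is a polynomial in the quantities $e(u_\nu N_j/N_{j_\nu+1})$ with $p(j)\in J$.
Its number of variables, degree, and coefficients are bounded independently of $R$.
Along a further subsequence the coefficients converge, and each ratio $N_j/N_{j_\nu+1}$ either converges or tends to infinity.
In the latter case $j-j_\nu\to\infty$, so for each $u\in A$ the quantity $e(u_\nu N_j/N_{j_\nu+1})$ is eventually $1$.
Thus $U_J(t+\tau(u))$ converges on $A$ to a trigonometric polynomial in $u$ with real frequencies.
It follows that $\kappa_\alpha$ is within $O(r_02^{-r})$ of a uniformly continuous function.
Since $r$ is arbitrary, $\kappa_\alpha$ is uniformly continuous, and so it extends.

{\it Step 3: the images of the $\gamma_1(u)$ generate a dense subgroup of $\SO$.}
Suppose that they do not. There are two cases.

First suppose that the numbers $|\kappa_\alpha(u)|$, for $\alpha,u\in A$, form a finite set.
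By Lemma \ref{flat}(ii), $\det\gamma_1$ is a character of $A$.
Since $(\tr W)^2=|\tr W|^2\det W$ for $W\in\Ut$, we have $\kappa_\alpha(u)^2=|\kappa_\alpha(u)|^2\det\gamma_1(\alpha)$.
So each $\kappa_\alpha$ takes finitely many values, and by Step 2 it is constant.
The maps $\gamma_1(u)\mapsto\gamma_1(u+\alpha)$ therefore extend to commuting unitary operators on the span of $\gamma_1(A)$, which has dimension at most $4$.
Diagonalizing them, we find $y_1,\ldots,y_4\in\T^3$ and $Z_1,\ldots,Z_4\in M_2$ with
\[
\gamma_1(a)=\sum_{l=1}^4e(a\cdot y_l)Z_l\qquad(a\in\Z^3).
\]
By \eqref{recover}, $X_x$ is the sum of the $Z_l$ with $y_l\in\mathcal B_x$.
There are at least eight disjoint boxes $\mathcal B_x$, so some $X_x$ is zero, contrary to \eqref{span}.

Now suppose that the numbers $|\kappa_\alpha(u)|$ form an infinite set.
Then the subgroup is infinite, so after a fixed conjugation every $\gamma_1(u)$ is diagonal or antidiagonal.
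These two types of matrices form orthogonal planes in $M_2$.
Put $\epsilon(u)=1$ for the first type and $\epsilon(u)=-1$ for the second.

Fix $u^*\in\R^3$.
There are $\beta,\beta'\in A$ with $0<|\kappa_{\beta'}(u^*+\beta)|<1$, since otherwise the density of $u^*+A$ would force every $|\kappa_\alpha|$ to take values in $\{0,1\}$.
For $u\in A$ near $u^*$, the matrices $\gamma_1(u+\beta)$ and $\gamma_1(u+\beta+\beta')$ are neither orthogonal nor proportional, so they span one of the two planes.
For $\alpha\in A$, the squared distance from $\gamma_1(u+\alpha)$ to that plane is $0$ or $1$ according as $\epsilon(u+\alpha)=\epsilon(u+\beta)$ or not.
This squared distance is a quotient of Gram determinants, which extends continuously near $u^*$ by Step 2.
Hence it is constant near $u^*$.
Applying this to $\alpha$ and to $0$ shows that $\epsilon(u+\alpha)\epsilon(u)$ is constant for $u\in A$ near $u^*$.

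As $u^*$ was arbitrary and $\R^3$ is connected, $\epsilon(u+\alpha)\epsilon(u)$ is independent of $u$.
Thus $\epsilon(2\alpha)=\epsilon(0)$ for all $\alpha\in A$, and $\epsilon$ is constant on $\Z^3$.
By \eqref{recover}, all the $X_x$ lie in one plane, again contrary to \eqref{span}.

{\it Step 4: there are no $k\ge2$ and $C\in\Ut$ such that $\gamma_1(u)$ is a scalar multiple of $C\gamma_k(u)C^{-1}$ for all $u\in A$.}
Suppose that there are, and define a linear map on $M_2\otimes M_2$ by
\[
\Pi(X\otimes X')=X\otimes X'-CX'C^{-1}\otimes C^{-1}XC.
\]
It has norm at most $2$ and annihilates every $\gamma_1(u)\otimes\gamma_k(u)$.
Transposing tensor factors and multiplying them by unitary matrices are isometries, so (T2) for the whole frame gives
\[
\Big\|\sum_a\hat\varphi_{r,x}(a)\bigotimes_l\gamma_l^{(R)}(a)-X_x^{(R)}\otimes\one\otimes\cdots\otimes\one\Big\|_2\le2^{-r/4}\qquad(r\ge h).
\]
Apply $\Pi$ in the factors $1$ and $k$.
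The other factors are unit vectors, so
\[
\|\Pi(X_x^{(R)}\otimes\one)\|_2\le2^{1-r/4}+\sum_a|\hat\varphi_{r,x}(a)|\,\|\Pi(\gamma_1^{(R)}(a)\otimes\gamma_k^{(R)}(a))\|_2.
\]
Letting $R\to\infty$ and then $r\to\infty$ gives $X_x\otimes\one=\one\otimes C^{-1}X_xC$.
So $X_x$ is scalar, contrary to \eqref{span}.

{\it Step 5: the contradiction.}
By Step 3, there are $r_0$ and $u_0\in A_{r_0}$ such that $\rho(\gamma_1(u_0))$ is not scalar, and so $|\tr\rho(\gamma_1(u_0))|<\Delta$.
Let $r\ge r_0$, put $s_0=6r+4$, and write $\sigma(u)=\bigotimes_{k\le s_0}\rho(\gamma_k(u))$.
Take the partial trace of the projection onto $v^{(R)}$ over the factors $k>s_0$.
Along a subsequence it converges to a positive semidefinite matrix $P$ of trace $1$.
By \eqref{invariant}, $P$ commutes with $\sigma(u)$ for every $u\in A$.
By \eqref{invariant} and \eqref{tailtwo},
\begin{equation}\label{trace}
|\tr(P\sigma(u_0))|\ge1-O(r_02^{-r}).
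\end{equation}

Let $\Gamma$ be the closed subgroup of $\SO^{s_0}$ generated by the images of the tuples $(\gamma_k(u))_{k\le s_0}$, and let $\pr_k$ be its coordinate projections.
We use the usual argument of Goursat and Ribet \cite{Ribet}.
By Step 3, $\pr_1$ is onto.
For $k\ge2$, let $\Gamma_k$ be the kernel of $\pr_k$, so that $\pr_1(\Gamma_k)$ is normal in $\SO$.
If it were trivial, $\pr_1$ would factor through a continuous surjection $\pr_k(\Gamma)\to\SO$.
Then $\pr_k(\Gamma)=\SO$ and the surjection would be an inner automorphism, contrary to Step 4.
So $\pr_1(\Gamma_k)=\SO$ for every $k\ge2$.
Commutators of elements of two normal subgroups lie in their intersection, and $\SO$ is perfect, so by induction $\pr_1(\Gamma_2\cap\cdots\cap\Gamma_{s_0})=\SO$.

Thus $P$ commutes with $\rho(X)\otimes\one\otimes\cdots\otimes\one$ for every $X\in\Ut$.
By Schur's lemma, $P=\Delta^{-1}\one\otimes P'$ with $P'$ positive semidefinite of trace $1$.
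Hence $|\tr(P\sigma(u_0))|\le|\tr\rho(\gamma_1(u_0))|/\Delta$.
This bound is less than $1$ and independent of $r$, so it contradicts \eqref{trace} when $r$ is large.
\end{proof}

\section{Sweeps Through a Chain}\label{global}
To multiply the contractions from different sites, we need their factors to occur in a compatible order.
\begin{lemma}\label{sweeps}
For all integers $w\ge1$ and $K\ge2$ there is an integer $K^*$ with the following property.
Take a list of $K^*$ tuples $(p_1(b),\ldots,p_w(b))$ of integers such that no integer occurs in two different tuples.
Then we can select $K+2$ of them, renumber them $b=0,\ldots,K+1$ in their original order, and partition $\{1,\ldots,w\}$ into classes so that the following hold.
Here $I_{b,k}$ is the smallest interval containing $p_\lambda(b)$ for all $\lambda$ in the $k$th class.
\begin{enumerate}[(i).]
\item For each $k$, the intervals $I_{0,k},\ldots,I_{K+1,k}$ are disjoint, and run either from left to right or from right to left.
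\item The convex hulls $J_k$ of $I_{1,k}\cup\cdots\cup I_{K,k}$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
By Ramsey's theorem for pairs, we can select $K+2$ tuples so that, for all $\lambda,\mu$ and $b\ne b'$, the truth of $p_\lambda(b)<p_\mu(b')$ depends at most on whether $b<b'$.
Call $\lambda$ and $\mu$ {\it linked} if it does depend on this.
Each $p_\lambda$ is strictly monotone, and the relation is reflexive and symmetric.
If the inequality holds exactly when $b<b'$, then $p_\lambda(0)<p_\mu(1)<p_\lambda(2)$, and both $p_\lambda$ and $p_\mu$ increase.
In the other linked case, both decrease.

If $\lambda$ and $\lambda'$ are linked to $\mu$, with $p_\mu$ increasing, say, then $p_\lambda(0)<p_\mu(1)<p_{\lambda'}(2)$ and $p_{\lambda'}(0)<p_\mu(1)<p_\lambda(2)$.
So $\lambda$ and $\lambda'$ are linked.
Take the classes of this equivalence relation; then (i) holds.

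Let $G_\lambda$ be the convex hull of $p_\lambda(1),\ldots,p_\lambda(K)$.
Linked indices have overlapping hulls, so $J_k$ is the union of the $G_\lambda$ in its class.
If $\lambda$ and $\mu$ are not linked, we may assume that $p_\lambda(b)<p_\mu(b')$ whenever $b\ne b'$.
This also holds when $1\le b=b'\le K$, since $p_\lambda(b)$ is less than one of $p_\lambda(b\pm1)$.
So $G_\lambda$ and $G_\mu$ are disjoint, which proves (ii).
\end{proof}

\begin{theorem}\label{weyl}
Fix $Q$ and an irreducible representation $\rho$ of $\Ut$ of dimension at least $2$.
As $n\to\infty$, uniformly over all $Q$-chains of length $n$ and all $\xi\in\Z$,
\[
\Big\|\int_0^1e(\xi t)\rho(U(t))\,dt\Big\|\to0.
\]
\end{theorem}
\begin{proof}
Suppose that the norm is at least $\theta>0$ along a sequence of chains and frequencies with $n\to\infty$.

{\it Step 1: choosing parameters.}
Pass to a subsequence so that, for all nonnegative integers $r$ and $L$, the average over the sites $i$ of
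\[
\#\{j\in D_r(i):|p(j)-i|\le L\}
\]
converges, say to $\mu_r(L)$.
This limit is nondecreasing in $L$ and at most $6r+3$.
So we can choose integers $100\log_2Q\le L_0\le L_1\le\cdots$ with
\begin{equation}\label{tight}
\mu_r(L)-\mu_r(L_r)\le2^{-r-4}\qquad\text{for all }L.
\end{equation}
Choose $h$ with $\eta(h)<\theta/4$, and let $R$ and $c$ be given by Proposition \ref{contraction}.
Let $K$ be a large integer, put $r=\lceil\sqrt K\rceil\ge R$ and $w=6r+3$, and let $K^*$ be given by Lemma \ref{sweeps}.
Finally, fix an integer $\Lambda\ge\max\{L_R,\,5K^*(w^2\log_2Q+1)\}$.

{\it Step 2: choosing sites.}
Call a site $i$ {\it regular} if it satisfies (A1), if $r<j_\nu\le d-r$ for all $\nu$, and if for $0\le r'\le R$ no $j\in D_{r'}(i)$ has $L_{r'}<|p(j)-i|\le\Lambda$.
By \eqref{tight}, the last condition fails for a proportion at most $1/8+o(1)$ of the $m-2$ sites.
The second fails for at most $6r$ sites.
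Connectors have even radices, and at most $d/L_0+1\le(2m+1)/100+1$ of their variables have no connector variable among the next $L_0$ variables.
Each of these spoils the parity condition in (A1) for at most three sites.
So in a sufficiently long chain of our sequence at least half the sites are regular, and some window of at most $\Lambda$ consecutive positions contains at least $\Lambda/5$ regular sites.
Fix such a chain and window.

To each regular site attach the $w$-tuple of positions $p(j_\nu+r')$, with $1\le\nu\le3$ and $|r'|\le r$.
A variable lies in $D_r(i)$ for at most $w$ sites, so a tuple shares a position with at most $w^2\log_2Q$ others.
The window therefore contains $K^*$ regular sites with disjoint tuples.
List them in increasing order and apply Lemma \ref{sweeps}.
We obtain sites $i_0<\cdots<i_{K+1}$ and intervals $I_{b,k}$ with $1\le k\le s\le w$.

The three coordinates with values $i_b-2$, $i_b$, and $i_b+2$ have overlapping hulls, so they lie in one class, which we number first.
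This class runs from left to right.
For $1\le b\le K$, the interval $I_{b,1}$ contains the core of $i_b$ and lies between $i_0$ and $i_{K+1}$, hence within distance $\Lambda$ of $i_b$.
By regularity, $I_{b,1},\ldots,I_{b,s}$ is an $R$-admissible frame at $i_b$.
We orient it by reversing the intervals whose classes run from right to left, and write $\Phi_{b,k}$ for the resulting matrices.

{\it Step 3: factoring the average.}
Fix $t$.
Choose $u_b\in A_R(i_b)$ independently and uniformly for $1\le b\le K$, and put $\tau=\sum_b\tau_{i_b}(u_b)$.
Let $\widetilde U$ be the product $U(t)$ with each $U_{I_{b,k}}(t)$ replaced by $U_{I_{b,k}}(t+\tau_{i_b}(u_b))$.
Every variable of $D_r(i_b)$ lies in the $b$th frame, so \eqref{tail} and Lemma \ref{flat}(iii) give
\begin{equation}\label{hybrid}
\|\rho(U(t+\tau))-\rho(\widetilde U)\|=O(KR2^{-r}).
\end{equation}
Let $W_k$ be the part of the product $\widetilde U$ over $J_k$.
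Then $\widetilde U$ is a product of the $W_k$, in some order, and of unitary matrices that do not depend on the $u_b$.
Let $W'_k$ be $W_k$ for a direct class and $W_k^T$ for a reversed class.
In both cases,
\[
W'_k=\Phi_{1,k}(u_1)C_{1,k}\Phi_{2,k}(u_2)\cdots C_{K-1,k}\Phi_{K,k}(u_K)
\]
with unitary $C_{b,k}$ that do not depend on the $u_b$.
By independence,
\[
T=\mathbb E\Big[e(\xi\tau)\bigotimes_{k=1}^s\rho(W'_k)\Big]=M_1C_1M_2\cdots C_{K-1}M_K,
\]
where the $C_b$ are unitary and $M_b$ is the average in \eqref{average} for the $b$th frame.
If $t$ is $h$-typical for $G(t)$ of the $K$ frames, then $\|T\|\le(1-c)^{G(t)}$.

Since $\rho(W^T)=\rho(W)^T$, each entry of $\mathbb E[e(\xi\tau)\rho(\widetilde U)]$ is a linear combination of $\Delta^{2s}$ entries of $T$, with coefficients of modulus at most $1$.
Hence
\begin{equation}\label{product}
\|\mathbb E[e(\xi\tau)\rho(\widetilde U)]\|\le\Delta^{2w+1}(1-c)^{G(t)}.
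\end{equation}

{\it Step 4: integrating.}
By Lemma \ref{typical} and Markov's inequality, $G(t)\ge K/2$ outside a set of measure at most $2\eta(h)<\theta/2$.
By translation invariance,
\[
\int_0^1e(\xi t)\rho(U(t))\,dt=\int_0^1e(\xi t)\,\mathbb E[e(\xi\tau)\rho(U(t+\tau))]\,dt.
\]
Bounding the integrand by $1$ on the exceptional set, and by \eqref{hybrid} and \eqref{product} elsewhere, gives
\[
\theta\le\theta/2+\Delta^{12r+7}(1-c)^{K/2}+O(KR2^{-r}).
\]
Here $R$ and $c$ do not depend on $K$, and $r=\lceil\sqrt K\rceil$.
The last two terms tend to $0$ as $K\to\infty$, which is a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{first} and \ref{main}}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main}]
By the Peter--Weyl theorem, it suffices to treat $\psi(t,X)=e(\xi t)\rho(X)_{ab}$ with $\rho$ irreducible.
Theorem \ref{weyl} handles $\dim\rho\ge2$.
If $\rho=\det^k$, then by Lemma \ref{flat}(ii) the integrand is a constant multiple of $e((\xi+k(n-1))t)$.
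For large $n$ its integral vanishes unless $\xi=k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first} and Corollary \ref{consequences}]
The first row of a Haar distributed matrix $X\in\Ut$ is uniform on the unit sphere of $\C^2$.
So $X_{11}$ is uniform on the unit disc, $|X_{11}|^2$ is uniform on $[0,1]$, and $|X_{12}|^2=1-|X_{11}|^2$.
Parts (i) and (ii) of the corollary now follow from Theorem \ref{main}.
Part (iii) follows from (i) and the bound $|f|^2\le2n$.
The Golay condition gives $\ADF(f)=\ADF(g)$, and by \eqref{demerit},
\[
\ADF(f)\to-1+4\int_0^1y^2\,dy=\frac13,\qquad\CDF(f,g)\to4\int_0^1y(1-y)\,dy=\frac23.
\]
Finally, $|f|^2/n-1$ and $f\overline g/n$ are entries of $U^*\diag(1,-1)U$.
They are therefore matrix coefficients of the three-dimensional adjoint representation, evaluated at $U(t)$.
Their Fourier coefficients include all the correlations in (iv), divided by $n$, so (iv) follows from the uniformity in $\xi$ in Theorem \ref{weyl}.
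\end{proof}

\section{Open Problems}\label{open}
By Theorem \ref{first}, a negative answer to either question of Katz and Moore requires, for every $Q$, Golay pairs that are not $Q$-composite.
Finitely many new sporadic pairs, fed into the constructions of Section \ref{constructions}, would not suffice.
A positive answer to the following problem would settle the binary question completely.
\begin{problem}
Is there a $Q$ such that every binary Golay pair is $Q$-composite?
\end{problem}
\begin{remark}
An argument for all Golay pairs cannot be stable under small changes of the terms in mean square.
By \cite{OpenAI}, there are binary sequences $b$ of length $n$ with $M=\max_{|z|=1}|b(z)|^2=(1+o(1))n$.
The Fej\'er--Riesz theorem gives a polynomial $a$ of degree less than $n$ with $|a|^2=M-|b|^2$ on the circle, so $\sum_j|a_j|^2=o(n)$.
Then $(b+a,b-a)$ is an exact Golay pair whose terms differ from those of $(b,b)$ by $o(1)$ in mean square.
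The functions $|b\pm a|^2/n$ are bounded and tend to $1$ in $L^1$, so the normalized autocorrelation demerit factors tend to $0$.
\end{remark}
For the recursions in \cite{KM}, the error in Theorem \ref{first} is $O(1/n)$.
This suggests a quantitative question.
\begin{problem}
For each $Q$, is there a $\delta>0$ such that $\ADF(f)=1/3+O(n^{-\delta})$ for all $Q$-composite pairs $(f,g)$ of length $n$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AM} N.~Alon and W.~Maass, Meanders and their applications in lower bounds arguments, {\it J. Comput. System Sci.} 37 (1988), 118--129.
\bibitem{AFSSV} M.~Anderson, M.~A. Forbes, R.~Saptharishi, A.~Shpilka, and B.~L. Volk, Identity testing and lower bounds for read-$k$ oblivious algebraic branching programs, {\it ACM Trans. Comput. Theory} 10 (2018).
\bibitem{BF} P.~B. Borwein and R.~A. Ferguson, A complete description of Golay pairs for lengths up to 100, {\it Math. Comp.} 73 (2004), 967--985.
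\bibitem{BM} P.~Borwein and M.~Mossinghoff, Rudin--Shapiro-like polynomials in $L_4$, {\it Math. Comp.} 69 (2000), 1157--1166.
\bibitem{BS} S.~Z. Budi\v sin and P.~Spasojevi\'c, Paraunitary generation/correlation of QAM complementary sequence pairs, {\it Cryptogr. Commun.} 6 (2014), 59--102.
\bibitem{DJ} J.~A. Davis and J.~Jedwab, Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes, {\it IEEE Trans. Inform. Theory} 45 (1999), 2397--2417.
\bibitem{FJP} F.~Fiedler, J.~Jedwab, and M.~G. Parker, A multi-dimensional approach to the construction and enumeration of Golay complementary sequences, {\it J. Combin. Theory Ser. A} 115 (2008), 753--776.
\bibitem{Golay} M.~J.~E. Golay, Complementary series, {\it IRE Trans. Inform. Theory} 7 (1961), 82--87.
\bibitem{HJJ} T.~H\o holdt, H.~E. Jensen, and J.~Justesen, Aperiodic correlations and the merit factor of a class of binary sequences, {\it IEEE Trans. Inform. Theory} 31 (1985), 549--552.
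\bibitem{KM} D.~J. Katz and E.~Moore, Sequence pairs with lowest combined autocorrelation and crosscorrelation, arXiv:1711.02229, version of March 2022.
\bibitem{KI} Y.~Kawada and K.~It\^o, On the probability distribution on a compact group I, {\it Proc. Phys.-Math. Soc. Japan} 22 (1940), 977--998.
\bibitem{Littlewood} J.~E. Littlewood, {\it Some Problems in Real and Complex Analysis}, Heath, Lexington, MA, 1968.
\bibitem{OpenAI} OpenAI, Asymptotically minimal maxima of real Littlewood polynomials, preprint, September 2026, github.com/openai/math.
\bibitem{PS} M.~B. Pursley and D.~V. Sarwate, Bounds on aperiodic cross-correlation for binary sequences, {\it Electron. Lett.} 12 (1976), 304--305.
\bibitem{Ribet} K.~A. Ribet, Galois action on division points of abelian varieties with real multiplications, {\it Amer. J. Math.} 98 (1976), 751--804.
\bibitem{Rodgers} B.~Rodgers, On the distribution of Rudin--Shapiro polynomials and lacunary walks on $SU(2)$, {\it Adv. Math.} 320 (2017), 993--1008.
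\bibitem{Turyn} R.~J. Turyn, Hadamard matrices, Baumert--Hall units, four-symbol sequences, pulse compression, and surface wave encodings, {\it J. Combin. Theory Ser. A} 16 (1974), 313--333.
\bibitem{Wang} X.~Wang, A unified construction and enumeration of 2-phase and 4-phase Golay complementary sequence pairs, arXiv:2606.17651, 2026.
\bibitem{WPGW} Z.~Wang, M.~G. Parker, G.~Gong, and G.~Wu, On the PMEPR of binary Golay sequences of length $2^n$, {\it IEEE Trans. Inform. Theory} 60 (2014), 2391--2398.
\end{thebibliography}
\end{document}
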